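# A short proof of the Feynman–Kac formula for Pauli–Fierz fiber Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main theorem of Hiroshima's paper [1], the functional integral representation of $e^{-tH(P)}$ for every total momentum and every coupling constant. We exhibit one contraction whose powers are exactly the asserted formula, with the stochastic integral replaced by its Itô sums. A Taylor expansion and a telescoping sum identify the limit. Self-adjointness is proved directly, and the only stochastic calculus used is the Itô isometry. The same argument gives the formula without field energy and the $n$-point formula.

## 1. The theorem

Let $d\ge2$ and $\omega(k)=|k|$ for $k\in\mathbb R^d$. For $r=0,1,2$, let $\mathfrak h_r$ be the real Hilbert space obtained from $L^2(\mathbb R^{d+r};\mathbb R^d)$ by dividing out the null vectors of

$$q_r(f,f')=\frac12\int \overline{\hat f}\cdot\Big(1-\frac{k\otimes k}{|k|^2}\Big)\hat f' .$$

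Here $k$ denotes the first $d$ Fourier variables. Let $\phi(f)$, $f\in\mathfrak h_r$, be the centered Gaussian process with covariance $q_r$, on a probability space $Q_r$ whose σ-algebra it generates. This is $\mathcal A_r(f)$ in [1].

As in [1], we identify $\mathcal F=L^2(Q_0)$ with the photon Fock space. Then $\phi(f)=a(f)+a^*(f)$, where $a(f)$ is the adjoint of $a^*(f)$. Put $N=d\Gamma(1)$, $H_{\rm f}=d\Gamma(\omega)$ and $P_{\rm f}=d\Gamma(k)$.

We make the assumption of [1]:

$$\hat\varphi\text{ is real and even},\qquad \sqrt\omega\,\hat\varphi,\ \hat\varphi/\omega\in L^2(\mathbb R^d).\tag{A}$$

Fix $e\in\mathbb R$ and $P\in\mathbb R^d$. Let $g_\mu\in\mathfrak h_0$ be the vector field whose $\mu$-th component is $e(\hat\varphi/\sqrt\omega)^\vee$ and whose other components vanish. Set

$$A_\mu=\phi(g_\mu),\qquad p=P-P_{\rm f},\qquad v=p-A .$$

Thus $A$ includes the coupling constant. The fiber Hamiltonian is

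$$H(P)=\tfrac12v^2+H_{\rm f}\qquad\text{on } D(P_{\rm f}^2)\cap D(H_{\rm f}).$$

The operator $K_{\rm F}(P)$ is the self-adjoint operator associated with the closure of the form $\frac12\sum_\mu\|v_\mu\psi\|^2$ on $\bigcap_\mu D(P_{{\rm f},\mu})\cap D(A_\mu)$.

We treat both operators at once, using a parameter $\lambda\in\{0,1\}$.

* For $\lambda=1$, let $Q=Q_1$ and define $j_s:\mathfrak h_0\to\mathfrak h_1$ by
$$\widehat{j_sf}(k,k_0)=\frac{e^{-isk_0}}{\sqrt\pi}\Big(\frac{\omega(k)}{\omega(k)^2+k_0^2}\Big)^{1/2}\hat f(k).$$
* For $\lambda=0$, let $Q=Q_0$ and let $j_s$ be the identity of $\mathfrak h_0$.

In both cases

$$j_s^*j_t=e^{-\lambda|t-s|\omega}.\tag{1}$$

For $\lambda=1$ this is the Fourier transform of the Cauchy density. Put $J_s=\Gamma(j_s)$. By (1), both $j_s$ and $J_s$ are strongly continuous families of isometries.

Let $b$ be standard Brownian motion in $\mathbb R^d$, starting at $0$, on a probability space $W$ with expectation $\mathbb E$. Write $\theta_xf=f(\cdot-x)$ and

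$$Z_t=\sum_\mu\int_0^t j_s\theta_{b(s)}g_\mu\,db_\mu(s).$$

In the notation of [1], $Z_t=e\,\mathcal K_\lambda^{[0,t]}(0)$.

**Theorem** ([1, Theorem 3.3], together with the self-adjointness it presupposes). *Assume* (A). *For all $e$ and $P$, the operator $H(P)$ is self-adjoint. Let $H=H(P)$ if $\lambda=1$ and $H=K_{\rm F}(P)$ if $\lambda=0$. Then for all $\Psi,\Phi\in\mathcal F$ and $t\ge0$,*

$$\langle\Psi,e^{-tH}\Phi\rangle=\mathbb E\Big[e^{iP\cdot b(t)}\big\langle J_0\Psi,\ e^{-i\phi(Z_t)}J_te^{-iP_{\rm f}\cdot b(t)}\Phi\big\rangle_{L^2(Q)}\Big].\tag{2}$$

The $n$-point extension, [1, Theorem 4.3], is stated and proved in Section 7.

## 2. Earlier proofs and what is new

I know of two routes to (2).

**Through the full Hamiltonian** (Hiroshima [1]; see also [5]). This route starts from the Feynman–Kac formula on $L^2(\mathbb R^d)\otimes\mathcal F$. That formula is proved in [2] by a Trotter product, with a second approximation nested inside it. The route also needs self-adjointness at all couplings, obtained in [3] from that formula and stochastic moment estimates, and its transfer to the fibers [4]. One then extracts (2) by two heat-kernel limits, Fourier inversion and a continuity argument in $P$.

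**Through stochastic differential equations** (Güneysu, Matte and Møller [6]). This route works directly in a fiber and proves considerably more, including results with spin. It uses Hilbert-space Itô calculus to show that the integrand solves a stochastic differential equation with unbounded operator coefficients. It then identifies the associated semigroup, using a separately proved self-adjointness theorem.

For self-adjointness of Pauli–Fierz operators, a proof without path integrals is due to Hasler and Herbst [7].

**What is new** here is the proof, which rests on two observations.

1. The powers of the single operator
$$S_\tau=\mathbb E\big[e^{-ib(\tau)\cdot A}\,e^{ib(\tau)\cdot p}\big]\,e^{-\tau\lambda H_{\rm f}}$$
are exactly the Itô-sum versions of (2). They therefore converge by the construction of the Itô integral, and a telescoping sum identifies the limit.
2. The core needed for that identification follows from one resolvent commutation, for both operators and all couplings.

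The proof uses no full-space formula, direct integral, product-formula theorem, Itô formula, stochastic differential equation or Burkholder inequality. We also never have to check that the right side of (2) is symmetric or is a semigroup. As a by-product, the extra hypothesis $\omega^{3/2}\hat\varphi\in L^2$ in [1, Theorem 2.3(2)] is removed.

**Borrowed ideas.** Approximating a semigroup by powers of an operator with the right derivative is Chernoff's idea [8]. It is used for magnetic fields in [9] and [2]. Lemma 1 is Nelson's Markov property [10]. Lemma 2 is a regularization argument in the style of Friedrichs. Section 6 uses a standard commutator estimate, in the spirit of [7]. The references and the comparison above are from memory, since I could not search the literature.

## 3. Free-field preliminaries

We use the following textbook facts about second quantization and about creation and annihilation operators [5, 11, 12].

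**Second quantization.** A contraction $c$ between real Hilbert spaces induces a contraction $\Gamma(c)$ between their Gaussian $L^2$ spaces, determined by

$$\Gamma(c)\,e^{\phi(f)-\|f\|^2/2}=e^{\phi(cf)-\|cf\|^2/2}.$$

The map $\Gamma$ respects products and adjoints. If $c$ is an isometry, $\Gamma(c)$ is the substitution $\phi(f)\mapsto\phi(cf)$, so it is multiplicative. If $c$ is an orthogonal projection, $\Gamma(c)$ is conditional expectation given the fields $\phi(f)$ with $f\in\operatorname{Ran}c$. Finally, $\Gamma(e^{-t\omega})=e^{-tH_{\rm f}}$ and $\Gamma(\theta_x)=e^{-ix\cdot P_{\rm f}}$. In particular,

$$e^{ix\cdot p}\,e^{-i\phi(f)}=e^{-i\phi(\theta_xf)}\,e^{ix\cdot p}.\tag{3}$$

**Bounds and commutators.** For $a^\sharp=a$ or $a^*$,

$$\|a^\sharp(f)\psi\|\le\|f\|\,\|(N+1)^{1/2}\psi\|,\tag{4}$$

$$\|a^\sharp(f)\psi\|\le\big(\|f\|+\|\omega^{-1/2}f\|\big)\|(H_{\rm f}+1)^{1/2}\psi\|.\tag{5}$$

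Put

$$L=1+N+H_{\rm f},\qquad\mathcal D=D(L^2).$$

In Fock space, $N$, $H_{\rm f}$ and the $P_{{\rm f},\mu}$ are commuting multiplication operators, each bounded in modulus by $L$. By (A), the vectors $g_\mu$, $\omega g_\mu$ and $\omega^{-1/2}g_\mu$ have finite norm. For $m\in\{1,\omega,k_1,\dots,k_d\}$ we have the usual identity

$$[d\Gamma(m),A_\mu]=a^*(mg_\mu)-a(mg_\mu)\tag{6}$$

on vectors with bounded spectral support for $L$. It extends to $\mathcal D$ by (4) and the closedness of $d\Gamma(m)$. This has three consequences.

* **(B1)** The operators $A_\mu,p_\mu,v_\mu$ are symmetric on $D(L)$. In the graph norms they are bounded from $D(L^2)$ to $D(L)$ and from $D(L)$ to $\mathcal F$.
* **(B2)** On $\mathcal D$ we have $[L,v_\mu]=B_\mu$, where $B_\mu=a((1+\omega)g_\mu)-a^*((1+\omega)g_\mu)$. The operator $B_\mu L^{-1/2}$ is bounded.
* **(B3)** On $\mathcal D$ we have $\sum_\mu[p_\mu,A_\mu]=0$. Indeed, $\sum_\mu k_\mu\hat g_\mu(k)$ is parallel to $k$, so it is a null vector for $q_0$.

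**Lemma 1.** *Let $\iota_0,\dots,\iota_n:\mathfrak h_0\to\mathfrak h_r$ be isometries such that*

$$\iota_l^*\iota_{l'}=(\iota_l^*\iota_{l+1})(\iota_{l+1}^*\iota_{l'})\qquad\text{for } l<l'.$$

*Put $I_l=\Gamma(\iota_l)$. Let $F_0,\dots,F_{n-1}\in L^\infty(Q_0)$ act by multiplication, and let $F_n\in\mathcal F$. Then*

$$F_0\,(I_0^*I_1)\,F_1\cdots(I_{n-1}^*I_n)\,F_n=I_0^*\prod_{l=0}^n(I_lF_l).$$

*Proof.* Let $G_l=\prod_{l'\ge l}(I_{l'}F_{l'})$. Fix $l<n$, and let $\pi$ project onto the closed span of the ranges of $\iota_{l+1},\dots,\iota_n$. Then $\Gamma(\pi)G_{l+1}=G_{l+1}$, and by hypothesis $\iota_l^*\pi=\iota_l^*\iota_{l+1}\iota_{l+1}^*\pi$. Using first the multiplicativity of $I_l$ and then these two facts, we get

$$I_l^*G_l=F_l\,I_l^*G_{l+1}=F_l\,(I_l^*I_{l+1})\,I_{l+1}^*G_{l+1}.$$

Iterate, ending with $I_n^*G_n=F_n$. ∎

## 4. A core

**Lemma 2.** *The operator $\frac12v^2+\lambda H_{\rm f}$ is essentially self-adjoint on $\mathcal D$.*

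*Proof.* The operator is symmetric and nonnegative. It therefore suffices to show that a vector $u$ orthogonal to $(\frac12v^2+\lambda H_{\rm f}+1)\mathcal D$ vanishes.

Put $R=(1+\varepsilon L)^{-1}$ and $Y_\mu=\varepsilon B_\mu R$. Since $\|L^{1/2}R\|\le\varepsilon^{-1/2}$, (B2) gives $\|Y_\mu\|=O(\sqrt\varepsilon)$. Fix $\varepsilon>0$ with $\sum_\mu\|Y_\mu\|^2\le1$. Again by (B2),

$$v_\mu R=R(v_\mu+Y_\mu)\quad\text{on }D(L).$$

Hence the bounded operator $v_\mu R$ has adjoint $(v_\mu+Y_\mu^*)R$. With $w=Ru\in D(L)$, we obtain

$$\langle u,v_\mu^2R^2u\rangle=\langle u,v_\mu R\,(v_\mu+Y_\mu)w\rangle=\langle(v_\mu+Y_\mu^*)w,\ (v_\mu+Y_\mu)w\rangle.$$

Because $\operatorname{Re}\langle x,y\rangle\ge-\frac14\|x-y\|^2$, the real part is at least $-\|Y_\mu\|^2\|w\|^2$. Also $\langle u,H_{\rm f}R^2u\rangle=\langle w,H_{\rm f}w\rangle\ge0$. Since $R^2u\in\mathcal D$,

$$0=\operatorname{Re}\big\langle u,(\tfrac12v^2+\lambda H_{\rm f}+1)R^2u\big\rangle\ge\tfrac12\|w\|^2.$$

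Thus $w=0$, and so $u=0$. ∎

Write $H_\lambda\geq 0$ for the closure. We prove (2) for $H_\lambda$, and then check in Section 6 that $H_1=H(P)$ and $H_0=K_{\rm F}(P)$.

## 5. Proof of the formula

The map $f\mapsto\phi(f)$ is an isometry into $L^2(Q)$, so $\phi(Z_t)$ is a real element of $L^2(W\times Q)$. The right side of (2) equals $\langle\Psi,T_t\Phi\rangle$, where $T_t$ is the contraction

$$T_t\Phi=\mathbb E\big[J_0^*\,e^{-i\phi(Z_t)}J_t\,e^{ib(t)\cdot p}\Phi\big].$$

We must show that $T_t=e^{-tH_\lambda}$. Define unitaries $V(x)$ and contractions $S_\tau$ by

$$V(x)=e^{-ix\cdot A}e^{ix\cdot p},\qquad S_\tau=\mathbb E[V(b(\tau))]\,e^{-\tau\lambda H_{\rm f}}.$$

### Step 1. For $\psi\in\mathcal D$, $\ \tau^{-1}(S_\tau-1)\psi\to-H_\lambda\psi$ as $\tau\downarrow0$.

The $A_\mu$ commute with one another, being multiplication operators on $Q_0$. By the spectral theorem, $x\mapsto e^{ix\cdot p}\psi$ is continuous into $D(L^2)$ and $C^1$ into $D(L)$. So (B1) allows us to apply the product rule twice:

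$$\partial_\mu V(x)\psi=ie^{-ix\cdot A}\,v_\mu\,e^{ix\cdot p}\psi,$$

$$\partial_\nu\partial_\mu V(x)\psi=-e^{-ix\cdot A}\,(v_\mu p_\nu-A_\nu v_\mu)\,e^{ix\cdot p}\psi .$$

The second derivatives are bounded and continuous in $x$. Since $v_\mu p_\mu-A_\mu v_\mu=v_\mu^2+[p_\mu,A_\mu]$, (B3) shows that the Laplacian at $x=0$ is $-v^2\psi$.

The remainder in the second-order Taylor expansion is $|x|^2\rho(x)$, where $\rho$ is bounded and tends to $0$ at the origin. As $b(\tau)$ has the law of $\sqrt\tau\,b(1)$, dominated convergence gives

$$\mathbb E[V(b(\tau))]\psi=\psi-\tfrac\tau2v^2\psi+o(\tau).$$

Finally, $e^{-\tau\lambda H_{\rm f}}\psi=\psi-\tau\lambda H_{\rm f}\psi+o(\tau)$, and the contractions $\mathbb E[V(b(\tau))]$ tend strongly to $1$. This proves the claim.

### Step 2. For every $t\geq0$, $\ S_\tau^{\lfloor t/\tau\rfloor}\to T_t$ strongly as $\tau\downarrow0$.

Put $n=\lfloor t/\tau\rfloor$ and

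$$\delta_l=b((l+1)\tau)-b(l\tau),\qquad f_l=\sum_\mu\delta_{l,\mu}\,\theta_{b(l\tau)}g_\mu,\qquad Z^\tau=\sum_{l=0}^{n-1}j_{l\tau}f_l .$$

Order operator products from left to right by increasing $l$. Then

$$\begin{aligned}
S_\tau^n\Phi&=\mathbb E\Big[\prod_{l=0}^{n-1}\big(V(\delta_l)e^{-\tau\lambda H_{\rm f}}\big)\,\Phi\Big]\\
&=\mathbb E\Big[\prod_{l=0}^{n-1}\big(e^{-i\phi(f_l)}e^{-\tau\lambda H_{\rm f}}\big)\,e^{ib(n\tau)\cdot p}\Phi\Big]\\
&=\mathbb E\big[J_0^*\,e^{-i\phi(Z^\tau)}J_{n\tau}\,e^{ib(n\tau)\cdot p}\Phi\big].
\end{aligned}\tag{7}$$

The first equality is independence of the increments. The second moves every $e^{i\delta_l\cdot p}$ to the right, using (3). The third is Lemma 1, applied for each path with $\iota_l=j_{l\tau}$. Its hypothesis follows from (1).

Now $Z^\tau$ is a left-endpoint Itô sum for $Z_t$. The integrands $\gamma_\mu(s)=j_s\theta_{b(s)}g_\mu$ are adapted, continuous and of constant norm. The Itô isometry and dominated convergence give

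$$\mathbb E\|Z_t-Z^\tau\|^2=\sum_\mu\Big(\mathbb E\int_0^{n\tau}\big\|\gamma_\mu(s)-\gamma_\mu(\tau\lfloor s/\tau\rfloor)\big\|^2ds+(t-n\tau)\|g_\mu\|^2\Big)\longrightarrow0 .$$

Thus $\phi(Z^\tau)\to\phi(Z_t)$ in $L^2(W\times Q)$, and hence in measure. It follows that the unitary multiplication operators $e^{-i\phi(Z^\tau)}$ converge strongly to $e^{-i\phi(Z_t)}$ on $L^2(W\times Q)$.

By continuity of the paths and dominated convergence, $J_{n\tau}e^{ib(n\tau)\cdot p}\Phi\to J_te^{ib(t)\cdot p}\Phi$ in the same space. Since $\mathbb EJ_0^*:L^2(W\times Q)\to\mathcal F$ is a contraction, (7) converges to $T_t\Phi$.

### Step 3. $T_t=e^{-tH_\lambda}$.

Let $\psi\in\mathcal D$, $t>0$ and $\tau=t/n$. Telescoping gives

$$S_\tau^n\psi-\psi=\int_0^tS_\tau^{\lfloor s/\tau\rfloor}\,\frac{S_\tau-1}{\tau}\psi\,ds .$$

By Steps 1 and 2 and dominated convergence,

$$T_t\psi=\psi-\int_0^tT_sH_\lambda\psi\,ds.\tag{8}$$

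Since $\mathcal D$ is a core and $\|T_s\|\le1$, (8) extends to all $\psi\in D(H_\lambda)$.

Let $\psi$ lie in the spectral subspace of $H_\lambda$ for an interval $[0,\kappa]$. Then so does $H_\lambda\psi$, and iterating (8) yields

$$\Big\|T_t\psi-\sum_{l<n}\frac{(-tH_\lambda)^l}{l!}\psi\Big\|\le\frac{(t\kappa)^n}{n!}\|\psi\|\longrightarrow0 .$$

So $T_t\psi=e^{-tH_\lambda}\psi$. Such vectors are dense, which proves (2) for $H_\lambda$. ∎

## 6. Identification of the operators

**$H_0=K_{\rm F}(P)$.** Let $\psi\in\mathcal D$, and let $\chi$ lie in the domain of the form defining $K_{\rm F}(P)$. By (B1),

$$\tfrac12\sum_\mu\langle v_\mu\chi,v_\mu\psi\rangle=\langle\chi,\tfrac12v^2\psi\rangle.$$

This identity passes to $\chi$ in the domain of the closed form. Thus $K_{\rm F}(P)$ is a self-adjoint extension of $\frac12v^2|_{\mathcal D}$, and it equals $H_0$ by Lemma 2.

**$H_1=H(P)$.** Put $M=1+H_{\rm f}$. The multiplication operator $p^2+M$ is self-adjoint on $D(P_{\rm f}^2)\cap D(H_{\rm f})$, and $\mathcal D$ is a core for it. We show that its graph norm is equivalent to that of $H_1$ on $\mathcal D$. Below, $\psi\in\mathcal D$, and $\lesssim$ hides constants independent of $\psi$.

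By (A), (5) and (6), the operators $A_\mu$, $[M,A_\mu]$ and $[p_\mu,A_\mu]$ are bounded relative to $M^{1/2}$. For $X=A_\mu$ or $X=v_\mu$, commuting $M$ through $X$ therefore gives

$$\|M^{1/2}X\psi\|^2\le\operatorname{Re}\langle X^2\psi,M\psi\rangle+C\|X\psi\|\,\|M^{1/2}\psi\|.\tag{9}$$

First take $X=A_\mu$. Since $\|A_\mu^2\psi\|\lesssim\|M^{1/2}A_\mu\psi\|$, (9) yields $\|A_\mu^2\psi\|\lesssim\|M\psi\|$. We also have $\|M^{1/2}p_\mu\psi\|\le\|(p^2+M)\psi\|$. So each of $p_\mu^2$, $A_\mu p_\mu$, $p_\mu A_\mu$ and $A_\mu^2$ is bounded relative to $p^2+M$. By closedness of the factors, these products are defined on all of $D(p^2+M)$, with the same bounds. Hence $H(P)\subset H_1$.

Next take $X=v_\mu$, sum over $\mu$, and add $\|\frac12v^2\psi\|^2+\|M\psi\|^2$ to both sides. Since $H_1+1=\frac12v^2+M$ on $\mathcal D$,

$$\begin{aligned}\|\tfrac12v^2\psi\|^2+\|M\psi\|^2+\sum_\mu\|M^{1/2}v_\mu\psi\|^2&\le\|(H_1+1)\psi\|^2+C'\langle\psi,(H_1+1)\psi\rangle\\&\lesssim\|(H_1+1)\psi\|^2 .\end{aligned}$$

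By (B3), $p^2=v^2+2A\cdot v+A^2$ on $\mathcal D$. Each term on the right is now controlled, so

$$\|(p^2+M)\psi\|\lesssim\|(H_1+1)\psi\|.$$

Hence $D(H_1)\subset D(p^2+M)$, and $H_1=H(P)$. **This completes the proof of the Theorem.** ∎

**Remark.** The operator $K(P)=\frac12v^2$ on $D(P_{\rm f}^2)\cap D(H_{\rm f})$ is a symmetric extension of $\frac12v^2|_{\mathcal D}$. By Lemma 2 it is essentially self-adjoint under (A) alone. In [1, Theorem 2.3(2)] this is proved under the additional assumption $\omega^{3/2}\hat\varphi\in L^2$.

## 7. The $n$-point formula

Take $\lambda=1$. Let $h(k)$ be measurable, even and positive almost everywhere. Define $\xi_s:\mathfrak h_1\to\mathfrak h_2$ by the formula for $j_s$, with $h$ in place of $\omega$ and one more Fourier variable. These conditions on $h$ are implicit in [1], where the $\xi_s$ must be real isometries. As in (1),

$$(\xi_sj_t)^*(\xi_{s'}j_{t'})=e^{-|s-s'|h-|t-t'|\omega}.\tag{10}$$

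**Corollary** ([1, Theorem 4.3]). *Let $0=s_0\le\dots\le s_m$, $\ 0=t_0\le\dots\le t_m$ and $P_0,\dots,P_{m-1}\in\mathbb R^d$. Let $\Phi_0,\Phi_m\in\mathcal F$ and $\Phi_1,\dots,\Phi_{m-1}\in L^\infty(Q_0)$. Put*

$$\hat\Phi_\alpha=\Gamma(\xi_{s_\alpha}j_{t_\alpha}\theta_{b(t_\alpha)})\Phi_\alpha,\qquad Z=\sum_{\alpha=1}^m\xi_{s_\alpha}(Z_{t_\alpha}-Z_{t_{\alpha-1}}),$$

$$\Theta=\sum_{\alpha=1}^mP_{\alpha-1}\cdot\big(b(t_\alpha)-b(t_{\alpha-1})\big).$$

*Then*

$$\Big\langle\Phi_0,\prod_{\alpha=1}^m\Big(e^{-(s_\alpha-s_{\alpha-1})d\Gamma(h)}e^{-(t_\alpha-t_{\alpha-1})H(P_{\alpha-1})}\Phi_\alpha\Big)\Big\rangle=\mathbb E\Big[e^{i\Theta}\Big\langle\hat\Phi_0,\,e^{-i\phi(Z)}\prod_{\alpha=1}^m\hat\Phi_\alpha\Big\rangle_{L^2(Q_2)}\Big].$$

*Proof.* Put $\tau_\alpha=(t_\alpha-t_{\alpha-1})/n$ and $t_{\alpha,l}=t_{\alpha-1}+l\tau_\alpha$. On the left, replace each $e^{-(t_\alpha-t_{\alpha-1})H(P_{\alpha-1})}$ by $S_{\tau_\alpha}^n$, formed with momentum $P_{\alpha-1}$. By Steps 2 and 3 these contractions converge strongly, so the modified expression converges to the left side.

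As in (7), represent the factors by consecutive increments of one Brownian path, and move all field translations to the right. They commute with $H_{\rm f}$ and $d\Gamma(h)$, and they turn $\Phi_\alpha$ into $\Gamma(\theta_{b(t_\alpha)})\Phi_\alpha$. The scalar phases multiply to $e^{i\Theta}$. The field exponentials become $e^{-i\phi(f_{\alpha,l})}$, where

$$f_{\alpha,l}=\sum_\mu\big(b_\mu(t_{\alpha,l+1})-b_\mu(t_{\alpha,l})\big)\,\theta_{b(t_{\alpha,l})}g_\mu .$$

Apply Lemma 1 to the isometry $\xi_0j_0$ followed by the isometries $\xi_{s_\alpha}j_{t_{\alpha,l}}$, for $1\le\alpha\le m$ and $0\le l\le n$, in lexicographic order. Both time parameters are nondecreasing along this list, so (10) gives the hypothesis of the lemma. Use the function $1$ at the first position, $e^{-i\phi(f_{\alpha,l})}$ at $(\alpha,l)$ for $l<n$, and $\Gamma(\theta_{b(t_\alpha)})\Phi_\alpha$ at $(\alpha,n)$.

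The result is the asserted right side, with $Z$ replaced by its Itô sum

$$\sum_{\alpha=1}^m\sum_{l<n}\xi_{s_\alpha}j_{t_{\alpha,l}}f_{\alpha,l}.$$

Letting $n\to\infty$ as in Step 2 finishes the proof. ∎

## References

Theorem numbers for [1] refer to the 2006 arXiv version. Only textbook facts are used without proof. The research papers below are cited for credit and comparison.

1. F. Hiroshima, *Fiber Hamiltonians in non-relativistic quantum electrodynamics*, J. Funct. Anal. 252 (2007).
2. F. Hiroshima, *Functional integral representation of a model in quantum electrodynamics*, Rev. Math. Phys. 9 (1997).
3. F. Hiroshima, *Essential self-adjointness of translation-invariant quantum field models for arbitrary coupling constants*, Comm. Math. Phys. 211 (2000); *Self-adjointness of the Pauli–Fierz Hamiltonian for arbitrary values of coupling constants*, Ann. Henri Poincaré 3 (2002).
4. M. Loss, T. Miyao, H. Spohn, *Lowest energy states in nonrelativistic QED: atoms and ions in motion*, J. Funct. Anal. 243 (2007).
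5. J. Lőrinczi, F. Hiroshima, V. Betz, *Feynman–Kac-Type Theorems and Gibbs Measures on Path Space*, de Gruyter, 2011.
6. B. Güneysu, O. Matte, J. S. Møller, *Stochastic differential equations for models of non-relativistic matter interacting with quantized radiation fields*, Probab. Theory Related Fields 167 (2017).
7. D. Hasler, I. Herbst, *On the self-adjointness and domain of Pauli–Fierz type Hamiltonians*, Rev. Math. Phys. 20 (2008).
8. P. R. Chernoff, *Note on product formulas for operator semigroups*, J. Funct. Anal. 2 (1968).
9. B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.
10. E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).
11. B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory*, Princeton University Press, 1974.
12. M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.
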